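# DAG Compression Is NP-Hard to Approximate Within $n^{1-\varepsilon}$

Claude

*Autonomous unpublished manuscript*

## Abstract

Chudigiewitsch, Tantau and Winkler proved that minimum DAG compression is NP-complete. We determine the exponent of its approximability. For every $\varepsilon>0$, it is NP-hard to distinguish $n$-vertex graphs that have a DAG compression of size at most $n$ from those that require size $n^{2-\varepsilon}$. The reduction is deterministic. Since ratio $O(n/\log n)$ is achievable, the resulting hardness factor $n^{1-\varepsilon}$ is optimal up to $\varepsilon$. The same hardness follows for minimum rectifier networks and minimum AND-circuits.

## 1. Introduction

A *DAG compression* of a directed graph $G$ [3] consists of a DAG whose sinks are exactly the vertices of $G$, together with a set of pairs of its nodes, called *compression edges*. The cluster $\mathrm{cl}(s)$ of a node $s$ is the set of sinks reachable from $s$. The edge set $E(G)$ must equal the union of the sets $\mathrm{cl}(s)\times\mathrm{cl}(t)$ over all compression edges $(s,t)$. For undirected graphs, all these pairs are unordered. The *size* is the number of arcs plus the number of compression edges. We write $\mathrm{dag}(G)$ for the minimum size.

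We call the two sides of a bipartite graph *rows* and *columns*. In the directed setting, its edges go from rows to columns. A *rectifier network*, or OR-circuit, for a bipartite graph $G$ is a DAG in which the rows are sources, the columns are sinks, and a row reaches a column exactly when they are adjacent in $G$. Its arcs are called wires, and $\mathrm{OR}(G)$ is the minimum number of wires.

### Previous results

Bannach, Marwitz and Tantau [3] showed that minimizing the number of compression edges alone is NP-hard. The main theorem of Chudigiewitsch, Tantau and Winkler [7] is that deciding $\mathrm{dag}(G)\le k$ is NP-complete. We know of no stated inapproximability result for this problem.

Exact minimization of rectifier networks is NP-hard (see [8]). For the closely related Minimum AND-Circuit problem, Arpe and Manthey [1] proved NP-hardness of approximation within any factor below $1.0051$.

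Chalermsook, Heydrich, Holm and Karrenbauer [6] proved $n^{1-\varepsilon}$-hardness for minimizing the *number* of bicliques in a biclique cover. That objective does not charge for describing the bicliques. One can combine it with the Kronecker-product argument of Find et al. [8] to obtain a polynomial gap for our problem. This route stops at $n^{1/2-\varepsilon}$, because the product of two $m\times m$ matrices has $m^2$ rows, while the gap in cover number is at most $m$.

### New results

**Theorem 1.** For every $\varepsilon>0$, it is NP-hard under deterministic polynomial-time reductions to distinguish the following cases for an $n$-vertex bipartite graph $G$:

- **Yes:** $\mathrm{dag}(G)\le n$ and $\mathrm{OR}(G)\le n$.
- **No:** $\mathrm{dag}(G)\ge n^{2-\varepsilon}$ and $\mathrm{OR}(G)\ge n^{2-\varepsilon}$.

This holds for both directed and undirected compressions. The upper bounds are attained in depth $O(1/\varepsilon)$, and the lower bounds hold for unrestricted depth.

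**Corollary 2.** Unless $\mathrm P=\mathrm{NP}$, there is no $\varepsilon>0$ for which minimum DAG compression has a polynomial-time approximation with any of the ratios
$$n^{1-\varepsilon},\qquad |E(G)|^{1/2-\varepsilon},\qquad \mathrm{dag}(G)^{1-\varepsilon}.$$
The ratios $O(n/\log n)$, $2|E(G)|^{1/2}$ and $4\,\mathrm{dag}(G)$ are achievable, so all three exponents are optimal.

Minimum AND-Circuit asks for the fewest fan-in-two AND gates that compute a given set of monomials.

**Corollary 3.** For every $\varepsilon>0$, the following are NP-hard to approximate within $n^{1-\varepsilon}$: the minimum size of a rectifier network for an $n\times n$ Boolean matrix, and Minimum AND-Circuit with at most $n$ variables and $n$ monomials.

### Idea of the proof

We start from a hard colouring instance $H$. Using a progression-free set, as in the construction of Ruzsa and Szemerédi [15], we pack almost $n$ matchings of almost $n$ edges each into one graph. The edges of each matching are labelled by tuples of vertices of $H$. A good colouring lets us cover each matching by few bicliques, and a product structure lets these bicliques share one small DAG.

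The difficulty is that the bicliques of one matching add many further edges. These edges could erase the non-edges that encode $H$ in the other matchings. We prevent this by attaching hash constraints to the vertices. The central step, Lemma 9, shows that a biclique containing many different hash constraints contains pairs of vertices that jointly single out one matching. On such pairs the non-edges of $H$ are enforced.

## 2. Tools

We use the following published results. Two more are stated in Section 7.

**Fact A** (Feige–Kilian, derandomized by Zuckerman [16]). For every $\delta>0$, it is NP-hard to distinguish $m$-vertex graphs with chromatic number at most $m^\delta$ from those with chromatic number at least $m^{1-\delta}$.

**Fact B** (Behrend [5]). For every $\eta>0$ and all large $g$, there is $U\subseteq\mathbb Z_g$ with $|U|\ge g^{1-\eta}$ such that $u'+u''=2u$ with $u,u',u''\in U$ implies $u=u'=u''$.

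**Fact C** (Kollár, Rónyai and Szabó [10]). Let $q$ be prime, $T\ge2$ and $c\in\mathbb F_q\setminus\{0\}$. There are no sets $X,Y\subseteq\mathbb F_{q^T}$, both of size greater than $T!$, such that the field norm of $x+y$ equals $c$ for all $x\in X$ and $y\in Y$.

Throughout, $\eta\le1/2$ is the reciprocal of an integer. All instances are assumed sufficiently large, since bounded instances can be solved directly.

### The starting problem

Call two vertices of a graph *compatible* if they are equal or nonadjacent. The following use of lexicographic products comes from [6].

**Lemma 4.** It is NP-hard to distinguish the following cases for a graph $H$ with vertex set $S$ of size $h$.

- **Yes:** The set of compatible ordered pairs is a union of at most $h^\eta$ products $S_c\times S'_c$.
- **No:** Some $S^*\subseteq S$ with $|S^*|\ge h^{1-\eta}$ contains no independent set of size greater than $h^\eta$.

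*Proof.* Let $H_0$ be an $m$-vertex instance of Fact A with $\delta=\eta/4$. Put $k=2/\eta$ and $S=V(H_0)^k$, so $h=m^k$. Two distinct tuples are adjacent in $H$ if their entries at the first differing position are adjacent in $H_0$.

Suppose $H_0$ has a proper colouring with at most $m^\delta$ colours. Take two kinds of products.

1. For each colour sequence of length $k$, take all pairs of tuples that both have this colour sequence.
2. For each $i\le k$, each colour sequence of length $i-1$ and each vertex $v$, take all pairs $(a,b)$ such that both prefixes of length $i-1$ have this colour sequence, $a_i=v$, and $b_i$ is distinct from and nonadjacent to $v$.

All these pairs are compatible. The first kind covers the equal pairs, and the second covers all other compatible pairs. The number of products is at most $(k+1)m^{1+\delta k}=(k+1)h^{3\eta/4}\le h^\eta$.

Suppose instead that $\chi(H_0)\ge m^{1-\delta}$. Repeatedly delete independent sets of size greater than $2m^\delta$. There are at most $m^{1-\delta}/2$ deletions. The remaining set $V'$ therefore needs at least $m^{1-\delta}/2$ colours, and so has at least that many vertices. Put $S^*=(V')^k$. Then $|S^*|\ge2^{-k}h^{1-\delta}\ge h^{1-\eta}$.

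In the prefix tree of an independent subset of $S^*$, the children of each node form an independent subset of $V'$. The subset therefore has size at most $(2m^\delta)^k\le h^\eta$. ∎

### A lower-bound criterion

A *biclique* is a product $X\times Y\subseteq E(G)$ of a set of rows and a set of columns. The next lemma is a variant of the wire-counting argument of Nechiporuk, Mehlhorn and Pippenger [11–13].

**Lemma 5.** Let $G$ be bipartite, $F\subseteq E(G)$ and $k\ge1$. Suppose that, in every biclique, the edges belonging to $F$ have a vertex cover of size at most $k$. Then
$$2\,\mathrm{dag}(G)\ \ge\ \mathrm{OR}(G)\ \ge\ |F|/k^2 .$$

*Proof.* Given a compression, take two copies of its DAG and reverse the arcs of the first. For each compression edge $(s,t)$, add a wire from $s$ in the first copy to $t$ in the second. In the undirected case, do this for both orientations. Take the rows from the first copy and the columns from the second. This is a rectifier network of at most twice the size.

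Now consider any rectifier network. For a node $s$, the rows that reach $s$ and the columns reachable from $s$ form a biclique. Choose a vertex cover $C_s$ of its $F$-edges with $|C_s|\le k$. If $s$ is itself a row or column, choose $C_s=\{s\}$.

For $(x,y)\in F$, take a path from $x$ to $y$. Let $t$ be its first node with $y\in C_t$. Then $t\ne x$, and the preceding node $s$ satisfies $x\in C_s$. Charge $(x,y)$ to the wire $(s,t)$. That wire is charged at most $|C_s||C_t|\le k^2$ times. ∎

### A dense set without large products

**Lemma 6.** Fix $T\ge2$, and let $\Omega$ be a set of size $M\ge2$. In time polynomial in $M$, one can construct $W\subseteq\Omega^T$ with $|W|\ge M^{T-1}/2$ and the following property. If $P\subseteq[T]$, $W_1\subseteq\Omega^P$, $W_2\subseteq\Omega^{[T]\setminus P}$ and $W_1\times W_2\subseteq W$, then $\min(|W_1|,|W_2|)\le T!$.

*Proof.* Choose a prime $q$ with $M<q\le2M$, an injection $\iota:\Omega\to\mathbb F_q$, and a basis $b_1,\dots,b_T$ of $\mathbb F_{q^T}$ over $\mathbb F_q$. Embed $\Omega^T$ by $z\mapsto\sum_j\iota(z_j)b_j$. Let $W$ consist of the tuples whose images have the most frequent nonzero norm. Then
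$$|W|\ge\frac{M^T-1}{q-1}\ge \frac{M^{T-1}}2.$$
The image of $W_1\times W_2$ is the sum of two sets of sizes $|W_1|$ and $|W_2|$, so Fact C applies. ∎

### A sampler

**Lemma 7.** For every $\eta$ there is a positive integer $L$ such that, for every even $C>0$, there is a positive integer $J$ with the following property. For all large $\ell$ there are maps
$$\psi_1,\dots,\psi_J:\{0,1\}^{J\ell}\to\{0,1\}^{C\ell},$$
computable in time $2^{O(\ell)}$, such that, for any sets $D_1,\dots,D_J\subseteq\{0,1\}^{C\ell}$ of density at most $2^{-L\ell}$, at most $2^{\eta J\ell}$ strings $x$ satisfy $\psi_j(x)\in D_j$ for more than $\eta J$ indices $j$.

It is important that $L$ does not depend on $C$. We prove the lemma in Section 7.

## 3. The reduction

### Parameters

Choose the following constants, in this order. They depend only on $\eta$.

1. Take $L$ from Lemma 7 and put $K=4(L+2)/\eta$.
2. Take a power of two $g\ge2^{K/\eta}$ large enough for Fact B, and fix the set $U\subseteq\mathbb Z_g$.
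3. Put $C=Kg$ and take $J$ from Lemma 7.
4. Put $d=1/\eta$ and $T=dJ$.

Let $H$ be an instance of Lemma 4. Let $w$ be the least integer with $|U|^w\ge h$, and identify its vertex set $S$ with a subset of $U^w$. Define
$$\Omega=\mathbb Z_g^w,\qquad M=|\Omega|=2^\ell,\qquad \Sigma=(\{0,1\}^K)^w,\qquad N=M^T.$$
Then
$$M^{1-\eta}/g\le h\le M,\qquad |\Sigma|\le M^\eta. \tag{1}$$
In particular, $N$ is polynomial in $h$. Let $W\subseteq\Omega^T$ be the set from Lemma 6.

### States and witnesses

Put $I=[w]\times\mathbb Z_g$. For $x,y,z\in\Omega$, define the following subsets of $I$:
$$I^-(x)=\{(i,a):x_i-a\in U\},\qquad I^+(y)=\{(i,a):a-y_i\in U\},$$
$$\bar z=\{(i,z_i):i\in[w]\}.$$
For every $z\in\Omega$ and $u\in U^w$,
$$I^-(z+u)\cap I^+(z-u)=\bar z. \tag{2}$$
The inclusion $\supseteq$ is immediate. Conversely, suppose $(i,a)$ lies in both sets. Then $z_i+u_i-a$ and $a-z_i+u_i$ are elements of $U$ with sum $2u_i$. By Fact B both equal $u_i$, so $a=z_i$.

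A *left state* is a pair $(x,A)$ with $x\in\Omega$ and $A\subseteq I^-(x)$. A *right state* is a pair $(y,B)$ with $y\in\Omega$ and $B\subseteq I^+(y)$. An element $z\in\Omega$ is a *witness* for these two states if

- $\bar z\subseteq A\cap B$, and
- $x-z$ and $z-y$ belong to $S$ and are compatible in $H$.

### Hash functions

Call the indices $j\in[T]$ *windows*, and divide them into $d$ *groups* of $J$ windows each.

For $x\in\Omega^T$ and a window $j$, define a function $f_j^x:I\to\{0,1\}^K$ as follows. The restriction of $x$ to the group of $j$ is a string of $J\ell$ bits. Apply to it the map of Lemma 7 whose index is the position of $j$ in its group. Read the first $Kgw\le C\ell$ output bits as the table of $f_j^x$.

### The graph

The rows and the columns of $G$ are two disjoint copies of $\Omega^T\times\Sigma^T$. In window $j$, a row $(x,v)$ has the left state $(x_j,A_j(x,v))$, and a column $(y,v')$ has the right state $(y_j,B_j(y,v'))$, where
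$$A_j(x,v)=\{(i,a)\in I^-(x_j): f_j^x(i,a)=v_{j,i}\},$$
$$B_j(y,v')=\{(i,a)\in I^+(y_j): f_j^y(i,a)=v'_{j,i}\}.$$

A row and a column are **adjacent** if there is $z\in W$ such that, for every window $j$, the element $z_j$ is a witness for their states in window $j$.

By (1), $G$ has at most $2N^{1+\eta}$ vertices. It can be constructed in deterministic polynomial time.

## 4. Completeness

**Proposition 8.** If $H$ is a Yes-instance, then $\mathrm{dag}(G)$ and $\mathrm{OR}(G)$ are at most $N^{1+3\eta}$. Both bounds are attained in depth $O(d)$.

*Proof.* Write the compatibility relation as $\bigcup_{c=1}^r S_c\times S'_c$, where $r\le M^\eta$. For $z\in\Omega^T$ and $c\in[r]^T$, put
$$X(z,c)=\{(x,v):\ x_j-z_j\in S_{c_j}\text{ and }\bar z_j\subseteq A_j(x,v)\text{ for all }j\},$$
$$Y(z,c)=\{(y,v'):\ z_j-y_j\in S'_{c_j}\text{ and }\bar z_j\subseteq B_j(y,v')\text{ for all }j\}.$$
By the definition of adjacency,
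$$E(G)=\bigcup_{z\in W,\ c\in[r]^T}X(z,c)\times Y(z,c). \tag{3}$$

We build all the clusters $X(z,c)$ together. Split into groups, a row is an element of $\Phi^d$, where $\Phi=(\Omega\times\Sigma)^J$. A pair $(z,c)$ is an element of $\Psi^d$, where $\Psi=(\Omega\times[r])^J$. Both $\Phi$ and $\Psi$ have size at most $Q=M^{(1+\eta)J}$.

Each hash function depends only on its own group. Thus membership of a row in $X(z,c)$ is a conjunction of $d$ conditions, where the $k$th condition involves only the $k$th component of the row and the $k$th component of $(z,c)$.

Create layers $\Lambda_k=\Psi^k\times\Phi^{d-k}$ for $0\le k\le d$, where $\Lambda_0$ is the set of rows. Draw an arc from a node of $\Lambda_k$ to a node of $\Lambda_{k-1}$ if they agree outside position $k$ and their $k$th components satisfy the $k$th condition. The rows reachable from $(z,c)\in\Lambda_d$ are exactly those in $X(z,c)$. There are at most $dQ^{d+1}$ arcs.

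Build the analogous DAG for the columns, and add one compression edge for each term of (3). Delete all auxiliary nodes that reach no vertex of $G$, together with their incident arcs and compression edges. The result is a DAG compression of size at most
$$(2d+1)Q^{d+1}=(2d+1)N^{(1+\eta)^2}\le N^{1+3\eta}.$$
Reversing the arcs on the row side and treating compression edges as wires gives a rectifier network of the same size. ∎

## 5. Soundness

In this section, $H$ is a No-instance and $S^*$ is the set given by Lemma 4.

### One window

Put $\theta=M^{-(L+2)}$. By the choice of $K$,
$$\theta^{4/K}=M^{-\eta}. \tag{4}$$

Let $R$ be a set of left states. For $x\in\Omega$, form a random set $A\subseteq I^-(x)$ by including each element independently with probability $2^{-K}$. Call $x$ *heavy* for $R$ if $\Pr[(x,A)\in R]\ge\theta$, and *light* otherwise. For a set of right states, use the same definition with $I^+(y)$.

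**Lemma 9.** Let $R$ and $R'$ be sets of left and right states such that every pair in $R\times R'$ has a witness. Consider the bipartite graph on two copies of $\Omega$ whose edges are the pairs
$$(x,y)=(z+u,z-u),\qquad z\in\Omega,\ u\in S^*,$$
with $x$ heavy for $R$ and $y$ heavy for $R'$. This graph has a vertex cover of size at most $M^{2\eta}$.

*Proof.* Let $Z$ be a uniformly random subset of $I$. If $x$ is heavy, then
$$\Pr[\text{there is }(x,A)\in R\text{ with }A\subseteq Z]\ge\theta^{1/K}. \tag{5}$$
To see this, take independent copies $Z_1,\dots,Z_K$ of $Z$. The set $A=I^-(x)\cap Z_1\cap\dots\cap Z_K$ has the distribution used to define heaviness. Whenever $(x,A)\in R$, the event in (5) holds for all $K$ copies. Hence the $K$th power of its probability is at least $\theta$. The same inequality holds for $R'$ and heavy $y$.

Fix an edge $(x,y)=(z+u,z-u)$. Call $Z$ *left-good* for this edge if both of the following hold:

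- There is $(x,A)\in R$ with $A\subseteq Z$.
- There is $(y,B)\in R'$ with $B\cap Z\subseteq\bar z$.

Each event has probability at least $\theta^{1/K}$; for the second, apply (5) to $I\setminus Z$. The first event depends only on the restriction of $Z$ to $I^-(x)$. The second depends only on its restriction to $I^+(y)\setminus\bar z$. These sets are disjoint by (2), so the events are independent. Thus $Z$ is left-good with probability at least $\theta^{2/K}$.

Symmetrically, call $Z'\subseteq I$ *right-good* for the edge if there are $(x,A')\in R$ and $(y,B')\in R'$ with
$$A'\cap Z'\subseteq\bar z,\qquad B'\subseteq Z'.$$
A uniformly random $Z'$ is right-good with probability at least $\theta^{2/K}$.

Take a matching of size $s$ in the graph, and choose $Z$ and $Z'$ independently. By (4) and averaging, we can fix them so that, for at least $sM^{-\eta}$ matching edges, $Z$ is left-good and $Z'$ is right-good. Write these edges as
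$$(x_p,y_p)=(z_p+u_p,z_p-u_p),$$
and let $A_p,B_p,A'_p,B'_p$ be the corresponding sets.

Consider any two indices $p,q$. We have
$$A_p\cap B_q\subseteq Z\cap B_q\subseteq\bar z_q.$$
The states $(x_p,A_p)$ and $(y_q,B_q)$ have a witness, and by this inclusion it must be $z_q$. Therefore
$$\bar z_q\subseteq I^-(x_p),\qquad\text{and } x_p-z_q\text{ is compatible with }u_q. \tag{6}$$
Likewise,
$$A'_q\cap B'_p\subseteq A'_q\cap Z'\subseteq\bar z_q.$$
So the witness for $(x_q,A'_q)$ and $(y_p,B'_p)$ is also $z_q$, which gives $\bar z_q\subseteq I^+(y_p)$. Together with (6) and (2), this yields
$$\bar z_q\subseteq I^-(x_p)\cap I^+(y_p)=\bar z_p.$$

Hence all the $z_p$ are equal. The $u_p$ are then distinct, and by (6) they are pairwise compatible. They form an independent subset of $S^*$, so $sM^{-\eta}\le h^\eta\le M^\eta$. Every matching thus has size at most $M^{2\eta}$, and König's theorem completes the proof. ∎

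### The hard edges

For $z\in W$ and $u\in(S^*)^T$, put $x=z+u$ and $y=z-u$, and set
$$v_{j,i}=f_j^x(i,z_{j,i}),\qquad v'_{j,i}=f_j^y(i,z_{j,i}).$$
Every vertex of $H$ is compatible with itself, so $z_j$ is a witness in each window $j$. Hence the row $(x,v)$ and the column $(y,v')$ are adjacent. Call this a *hard edge* with *centre* $z$, and let $F$ be the set of hard edges.

By (2), a hard edge determines $z$, and therefore also $u$. By (1), $|S^*|\ge M^{1-2\eta}/g$. Since $T\ge1/\eta$, we also have $|W|\ge N^{1-\eta}/2$. Therefore
$$|F|=|W|\,|S^*|^T\ge\frac{N^{2-3\eta}}{2g^T}\ge N^{2-4\eta}. \tag{7}$$

**Lemma 10.** In every biclique $X\times Y$ of $G$, the hard edges have a vertex cover of size at most $N^{6\eta}$.

*Proof.* Let $R_j$ and $R'_j$ be the sets of states in window $j$ of the vertices in $X$ and $Y$, respectively. Every pair in $R_j\times R'_j$ has a witness. In window $j$, the terms heavy and light refer to these sets. Let $C_j$ be the vertex cover given by Lemma 9.

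*Step 1: few vectors have many light windows.* Let $D_j\subseteq\{0,1\}^{C\ell}$ consist of the strings whose table $f:I\to\{0,1\}^K$ satisfies
$$\bigl(\xi,\ \{(i,a)\in I^-(\xi):f(i,a)=\sigma_i\}\bigr)\in R_j$$
for some light $\xi\in\Omega$ and some $\sigma\in\Sigma$.

For fixed $\xi,\sigma$ and uniformly random $f$, the displayed subset of $I^-(\xi)$ has exactly the distribution used to define heaviness. By a union bound, $D_j$ has density at most $M|\Sigma|\theta\le M^{-L}$.

If $(x,v)\in X$ and $x_j$ is light, then the sampler output that defines $f_j^x$ lies in $D_j$. Now fix a group, and consider the restrictions of $x$ to that group for all $(x,v)\in X$. By Lemma 7, at most $M^{\eta J}$ of these restrictions have more than $\eta J$ light entries. Call them *exceptional*. The same bound and terminology apply to $Y$.

*Step 2: few patterns describe all hard edges.* A *pattern* on a set of windows prescribes, in each of these windows $j$, either the value of $x_j$ or the value of $y_j$.

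Fix a group. To each hard edge $((x,v),(y,v'))$ in $X\times Y$, assign a pattern on this group that the edge satisfies, as follows.

- If the restriction of $x$ is exceptional, prescribe it.
- Otherwise, if the restriction of $y$ is exceptional, prescribe it.
- Otherwise, there are at most $2\eta J$ windows in which $x_j$ or $y_j$ is light. Prescribe $x_j$ in those windows. In each other window, $(x_j,y_j)$ is an edge of the graph in Lemma 9. Prescribe an endpoint that lies in $C_j$.

The number of patterns used on the group is at most
$$2M^{\eta J}+2^J\cdot M^{2\eta J}\cdot(M^{2\eta})^J\le2^{J+1}M^{4\eta J}.$$
Combining the $d$ groups gives at most $4^TN^{4\eta}$ patterns on $[T]$ such that every hard edge in $X\times Y$ satisfies one of them.

*Step 3: each pattern has a small cover.* Fix one of these patterns. Let $P$ be the set of windows in which it prescribes $x_j$. Consider the hard edges in $X\times Y$ that satisfy the pattern. Let $W_1$ and $W_2$ be the projections of their set of centres to $P$ and to $[T]\setminus P$.

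Take two such edges, with vector pairs $(x,y)$ and $(x',y')$ and centres $z$ and $z'$. The row of the first edge is adjacent to the column of the second, because $X\times Y$ is a biclique. We identify the witnesses for this adjacency using (2).

- For $j\in P$ we have $(x_j,y'_j)=(x'_j,y'_j)$, so the only possible witness is $z'_j$.
- For $j\notin P$ we have $(x_j,y'_j)=(x_j,y_j)$, so the only possible witness is $z_j$.

Thus the tuple that agrees with $z'$ on $P$ and with $z$ elsewhere belongs to $W$. This proves $W_1\times W_2\subseteq W$. By Lemma 6, one of $W_1,W_2$ has size at most $T!$.

Suppose $|W_1|\le T!$. The pattern prescribes $y_j$ outside $P$. On $P$, it prescribes $x_j$, and $y_j=2z_j-x_j$. So at most $T!$ vectors $y$ occur, and the edges are covered by at most $T!\,|\Sigma|^T\le T!\,N^\eta$ columns. If $|W_2|\le T!$, the symmetric argument covers them by that many rows.

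The union over all patterns is a vertex cover of size at most $4^T\,T!\,N^{5\eta}\le N^{6\eta}$. ∎

Lemmas 5 and 10, together with (7), give
$$2\,\mathrm{dag}(G)\ge\mathrm{OR}(G)\ge N^{2-16\eta}. \tag{8}$$

## 6. Proofs of the main results

**Proof of Theorem 1.** Assume $\varepsilon<1$, and put $\eta=1/\lceil22/\varepsilon\rceil$. Add isolated vertices to $G$ until it has $n=\lceil N^{1+3\eta}\rceil$ vertices. This changes neither $\mathrm{dag}(G)$ nor $\mathrm{OR}(G)$.

In the Yes case, both quantities are at most $n$ by Proposition 8. In the No case, (8) and the strict inequality $(1+3\eta)(2-22\eta)<2-16\eta$ show that both are at least $n^{2-22\eta}\ge n^{2-\varepsilon}$. Proposition 8 and Lemma 5 apply to both directed and undirected compressions. ∎

**Proof of Corollary 2.** We may assume $\varepsilon<1/2$. On a Yes-instance, each of the three excluded ratios is at most $n^{1-\varepsilon}$. An algorithm achieving one of them would return a compression of size at most $n^{2-\varepsilon}$. It would therefore decide the problem of Theorem 1 with parameter $\varepsilon/2$.

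For the upper bounds, discard isolated vertices and let $m$ vertices remain. Each is incident with an arc or a compression edge in every compression, so $\mathrm{dag}(G)\ge m/2\ge|E(G)|^{1/2}/2$. Listing all edges thus achieves ratio at most $2|E(G)|^{1/2}\le4\,\mathrm{dag}(G)$.

For ratio $O(n/\log n)$, use Lupanov's classical construction (see [8]). Divide the $m$ vertices into blocks of size about $\frac12\log_2m$. Create a cluster for each nonempty subset of each block, using $O(m^{3/2})$ arcs in total. Join each vertex to the cluster of its out-neighbours in each block. The total size is $O(m^2/\log m)$. ∎

**Proof of Corollary 3.** For rectifier networks, pad the biadjacency matrix in Theorem 1 with zeros to size $n\times n$.

For AND-circuits, use one variable per row. For each non-isolated column, take the monomial formed by its neighbours. A rectifier network with $s$ wires gives an AND-circuit with at most $s$ fan-in-two gates. An AND-circuit with $s$ gates gives a rectifier network with at most $2s+n$ wires. Theorem 1 with parameter $\varepsilon/2$ therefore gives a gap between $n$ and $(n^{2-\varepsilon/2}-n)/2$. ∎

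## 7. Proof of the sampler lemma

The construction follows ideas of Raz [14] and Zuckerman [16]: condense the input, merge the outputs, and use them to describe expander walks. We give the details because the order of the constants matters. Apart from the symbols of Lemma 7, notation in this section is local.

**Fact D** (somewhere condensers [4, 14], [16, Theorem 3.2]). For all $\delta,\beta>0$ there are a constant $r$ and polynomial-time maps $s_1,\dots,s_r:\{0,1\}^n\to\{0,1\}^{m_0}$, with $m_0=\Omega(n)$, that have the following property. On every source of min-entropy at least $\delta n$, their joint output is $2^{-\Omega(n)}$-close to a mixture of distributions, each of which has a block of min-entropy at least $(1-\beta)m_0$.

Consequently, for large $n$,
$$|X|\ge2^{\delta n}\quad\Longrightarrow\quad |s_i(X)|\ge2^{(1-2\beta)m_0}\ \text{ for some }i. \tag{9}$$
Otherwise, for the uniform source on $X$, the mixture would give $\prod_i s_i(X)$ probability at most $2^{-\beta m_0}$, whereas the output always lies in this set.

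**Fact E** (Margulis–Gabber–Galil expanders; see [9, Section 8]). There are explicit 8-regular multigraphs on $\mathbb Z_k^2$ whose nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8<2^{-1/6}$.

### Step 1: making most outputs good

Put $\gamma=\eta/200$.

**Claim.** There are constants $D$ and $c>0$, depending only on $\eta$, and polynomial-time maps $F_1,\dots,F_D:\{0,1\}^n\to\{0,1\}^m$ with $cn\le m\le2n$, such that the following holds for large $n$. For any sets $E_1,\dots,E_D$ of size at most $2^{(1-\gamma)m}$, at most $2^{\eta n}$ strings $x$ satisfy $F_i(x)\in E_i$ for more than $\eta D/2$ indices $i$.

*Proof.* Apply Fact D with $\delta=\eta/2$ and $\beta=\gamma/8$. Taking $X=\{0,1\}^n$ in (9) shows that $m_0\le2n$.

Let $\mathbb F$ be a field of constant size $2^b\ge2/\eta$. Put $p=\lceil2/\gamma\rceil$ and $m=b\lfloor m_0/(bp)\rfloor$. Discard fewer than $bp$ bits of each $s_i(x)$, and cut the remainder into $p$ pieces $s_{i,k}(x)\in\mathbb F^{m/b}$. For each matrix $\tau\in\mathbb F^{r\times p}$, define
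$$F_\tau(x)=\sum_{i,k}\tau_{i,k}\,s_{i,k}(x).$$
These are our $D=|\mathbb F|^{rp}$ maps.

Suppose the claim fails for sets $E_\tau$. By pigeonhole, there are a set $X$ of size at least $2^{\eta n-D}\ge2^{\eta n/2}$ and a set $\Theta$ of matrices of density greater than $\eta/2$, such that $F_\tau(X)\subseteq E_\tau$ for all $\tau\in\Theta$. By (9), choose $i$ with
$$|s_i(X)|\ge2^{(1-\gamma/4)m_0}.$$

By averaging, we can fix all matrix rows except row $i$ so that more than a $1/|\mathbb F|$ fraction of the choices of row $i$ give a matrix in $\Theta$. These choices lie in no affine hyperplane of $\mathbb F^p$, so they include $p+1$ affinely independent vectors. The corresponding $p+1$ values $F_\tau(x)$ determine all the pieces $s_{i,k}(x)$: subtract one value from the others and solve the resulting invertible linear system. Hence
$$|s_i(X)|\le2^{bp+(1-\gamma)m(p+1)}\le2^{bp+(1-\gamma/2)m_0}.$$
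This is a contradiction for large $n$. ∎

### Step 2: expander walks

Set $L=D$, which depends only on $\eta$. Given $C$, choose an integer $t\ge4/\eta$ such that $J=Dt\ge2C/c$. Apply the claim with $n=J\ell$. Then $m\ge2C\ell$. Put
$$e=\lfloor m/(6t)\rfloor,\qquad \lambda=2^{-e/6}.$$
Since $m\le2Dt\ell$, we have $e\le L\ell$, and so $2^{-L\ell}\le\lambda$.

As $C$ is even, Fact E gives an expander on $\{0,1\}^{C\ell}$. An $m$-bit string has enough bits to specify a starting vertex and $(t-1)e$ steps, at three bits per step. Record the starting vertex and every $e$th vertex after it, obtaining $t$ vertices. Doing this for each of $F_1(x),\dots,F_D(x)$ defines the $J$ outputs $\psi_j(x)$.

Let sets $D_j$ of density at most $2^{-L\ell}$ be given. Call a recorded vertex a *hit* if it lies in its corresponding set. We use the standard expander-walk estimate [2]. Let $B$ be the transition matrix, and let $\Pi,\Pi'$ be coordinate projections onto sets of density at most $\lambda$. For $k\ge e$, the matrix $B^k$ differs from the averaging matrix by at most $\lambda$ in operator norm. Thus $\|\Pi B^k\Pi'\|\le2\lambda$. In a random walk, any $s$ specified recorded vertices are therefore all hits with probability at most $(2\lambda)^{s-1}$.

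Take $s=\lceil\eta t/2\rceil$, so that $s-1\ge\eta t/4$. Let $E_i$ be the set of $m$-bit strings that produce at least $s$ hits when used for the $i$th walk. For large $\ell$, its density is at most
$$2^t(2\lambda)^{s-1}\le4^t\,2^{-e\eta t/24}=O(2^{-\eta m/144})\le2^{-\gamma m}.$$

By the claim, all but at most $2^{\eta J\ell}$ inputs $x$ satisfy $F_i(x)\in E_i$ for at most $\eta D/2$ indices. Each such input has at most
$$\frac{\eta D}{2}\,t+D\,\frac{\eta t}{2}=\eta J$$
hits in total. This proves Lemma 7. ∎
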